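\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\infldim}{\mathrm{infldim}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Isometric inflated embeddings and the inflation dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every compact manifold of dimension $n\geq 3$ carries a nonempty open set of Riemannian metrics whose inflated map, in the sense of Nayatani, is a smooth isometric embedding and is unique up to congruence. The dimension of this embedding can be any integer $N\geq n(n+5)/2$. For surfaces, we show that the dimension needed to maximize the variance among $1$-Lipschitz maps is bounded by the topology, and we find the optimal bound when the Euler characteristic is at least $-3$.
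\end{abstract}

\section*{Introduction}

In this paper we study the inflated maps introduced by Nayatani \cite{Nayatani}. We show that on every manifold of dimension at least three they are isometric embeddings for an open set of Riemannian metrics, and we determine when their dimension is controlled by the topology. All manifolds are compact, connected, without boundary and of dimension $n\geq 2$.

The isometric embeddings constructed by Nash \cite{Nash} are very flexible, and one would like to single out a distinguished one. B\'erard-Besson-Gallot \cite{BBG} obtained asymptotically isometric embeddings from the heat kernel, and Wang-Zhu \cite{WangZhu} perturbed these to isometric ones by an intrinsic iteration. Nayatani proposed to look instead for the embedding with the largest image. Given a volume element $d\mu$ and a Riemannian metric $h$ on $M$, he calls a smooth $1$-Lipschitz map $M\to l^2$ \emph{inflated} if its variance with respect to $d\mu$ is maximal. This follows a problem for graphs due to G\"oring-Helmberg-Wappler \cite{GHW}, and it is related to maximum variance unfolding in data analysis (see \cite{AriasCastroPelletier}). The dual problem is to maximize the first eigenvalue of a Bakry-\'Emery Laplacian.

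Nayatani proved that if a Riemannian metric solves the dual problem, then inflated maps exist and are isometric immersions. He verified this hypothesis for minimal submanifolds of spheres immersed by first eigenfunctions, for flat two-dimensional tori and for small Berger spheres. For large Berger spheres he found an inflated map which is not isometric. He expressed the belief that inflated maps are nevertheless isometric for a large class of pairs $(d\mu,h)$. The examples just listed, however, are homogeneous or satisfy an overdetermined equation for $h$. They do not show that a smooth solution survives a perturbation of the metric, or that one exists on a manifold of given topology.

Our main result (Theorem \ref{main}) confirms this belief on every manifold of dimension $n\geq 3$, for the Riemannian volume element $d\mu=d\mu_h$. \emph{For each $N\geq n(n+5)/2$ there is a nonempty $C^\infty$-open set of metrics $h$ on $M$ for which the inflated map exists, is unique up to congruence, and is a smooth isometric embedding spanning $\R^N$.} For these metrics the dual problem has a unique solution up to scaling, and it is a Riemannian metric. In particular, among all isometric immersions of $(M,h)$ into Euclidean spaces of all dimensions, exactly one has the largest variance.

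Nayatani also defined the \emph{inflation dimension} of $M$ as the supremum, over all pairs $(d\mu,h)$, of the least dimension of an inflated map. By our main result it is infinite for $n\geq 3$, and this is not caused by a lack of smooth solutions. Once Lipschitz solutions are admitted, surfaces behave differently (Theorem \ref{dimension}). The inflation dimension equals $3$ for the sphere, $5$ for the projective plane and the Klein bottle, $6$ for the torus, and $5-\chi$ for surfaces of Euler characteristic $-3\leq\chi\leq-1$. It is at most $5-\chi$ whenever $\chi<0$.

The proof of the main result has three parts. First, we show that a smooth solution is stable under perturbation if its coordinate functions form a free map and satisfy a transversality condition. The equation loses derivatives, and we recover them by the device of G\"unther \cite{Gunther}. Secondly, we construct such first eigenspaces on any manifold. High multiplicity comes from complete graphs, as in the work of Colin de Verdi\`ere \cite{CdV1,CdV2}, and freeness from a genericity argument in the manner of Uhlenbeck \cite{Uhlenbeck}. Thirdly, we make $d\mu$ equal to the volume element of the induced metric. For this we insert a periodic microstructure which multiplies the volume of the image while hardly changing the eigenvalue problem, and we remove the remaining error by degree theory. The microstructure is a quantitative form of the observation of Briane-Milton-Nesi \cite{BMN} that the Jacobian of periodic harmonic coordinates can change sign in dimension three.

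The large Berger spheres show that the conclusion of the main result cannot hold for all metrics. Our open sets are not explicit, and we make no claim about their density. On surfaces we obtain weaker statements (Example \ref{tori} and Corollary \ref{pairs}).

\medskip
Section 1 recalls the two problems and introduces a rescaling of eigenfunctions. Section 2 proves the stability theorem. Section 3 shows that first eigenspaces of large dimension are generically free, and Section 4 constructs such eigenspaces. Section 5 completes the proof of the main result. Section 6 treats the inflation dimension.

\medskip\noindent
{\bf Convention.}\quad We write $\mathcal S$ and $\mathcal S^*$ for the spaces of smooth symmetric covariant and contravariant $2$-tensors, $(\,\cdot\,,\cdot\,)$ for their pointwise pairing, and $\mathcal M^*\subset\mathcal S^*$ for the positive semidefinite tensors. The symmetric product is denoted by $\odot$.

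\section{Preliminaries}

\subsection{The two problems}
The problems do not change when $d\mu$ is multiplied by a constant, so we may assume $\int_M d\mu=1$. For $b\in\mathcal S^*$ define $L_b$ by
$$
\int_M (L_bu)v\,d\mu=\int_M b(du,dv)\,d\mu .
$$
For $g^*\in\mathcal M^*$, the operator $L_{g^*}$ is the positive Bakry-\'Emery Laplacian. Let $\lambda_1(g^*)$ be the infimum of its Rayleigh quotient over functions of mean zero. The problems of \cite{Nayatani} are the following.

\begin{Problem}\label{primal}
Maximize $\var(\varphi)=\int_M\|\varphi\|^2d\mu$ among smooth maps $\varphi\colon M\to l^2$ of mean zero with $\varphi^*h_{l^2}\leq h$.
\end{Problem}

\begin{Problem}\label{dual}
Maximize $\lambda_1(g^*)\big/\int_M(g^*,h)\,d\mu$ among nonzero $g^*\in\mathcal M^*$.
\end{Problem}

A solution of Problem \ref{primal} is an \emph{inflated map}. A maximizer among all $1$-Lipschitz maps of mean zero will be called a \emph{Lipschitz inflated map}. A Lipschitz map $f$ is $1$-Lipschitz if and only if $f^*h_{l^2}\leq h$ almost everywhere. If it also has mean zero, then
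\begin{equation}\label{weak}
\lambda_1(g^*)\,\var(f)\leq\int_M(g^*,f^*h_{l^2})\,d\mu\leq\int_M(g^*,h)\,d\mu .
\end{equation}

Let $E\subset C^\infty(M)$ have the basis $\varphi=(u_1,\dots,u_N)$. For a symmetric $N\times N$ matrix $Y$ set
$$
\Gamma(Y)=\sum_{i,j}Y_{ij}\,du_i\otimes du_j\in\mathcal S .
$$

\begin{Definition}
The space $E$ is \emph{transversal} if $\Gamma$ is injective. It is \emph{free} if the pairs $(du,\nabla^2u)$, $u\in E$, span $T_x^*M\oplus S^2T_x^*M$ at every $x\in M$.
\end{Definition}

Freeness is Nash's notion and does not depend on the connection. Transversality is a form of the Arnold hypothesis used in \cite{CdV2}. It also corresponds to the condition which accompanies a positive stress matrix in Connelly's rigidity theory of tensegrities \cite{Connelly}.

\begin{Lemma}\label{criterion}
Let $a\in\mathcal S^*$ be positive definite with $\lambda_1(a)=1$, and suppose that the first eigenspace $E$ of $L_a$ is transversal. Let $\varphi$ be any basis of $E$ and set $h=\varphi^*h_{\R^N}$, which may be degenerate. Then every Lipschitz map $f$ of mean zero with $f^*h_{l^2}\leq h$ satisfies $\var(f)\leq\var(\varphi)$. Equality holds only if $f=T\varphi$ with $T\colon\R^N\to l^2$ a linear isometry. If $E$ is also free, then the solutions of Problem \ref{dual} are exactly the positive multiples of $a$.
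\end{Lemma}

\begin{proof}
Since $\var(\varphi)=\int(a,h)\,d\mu$, the inequality follows from \eqref{weak}, and so does the optimality of $a$. If $\var(f)=\var(\varphi)$, then the components of $f$ lie in $E$ and $f^*h_{l^2}=h$. Thus $f=T\varphi$ with $\Gamma(T^*T)=\Gamma(I)$, and $T^*T=I$.

Let $g^*$ solve Problem \ref{dual}, normalized by $\lambda_1(g^*)=1$. Equality holds in \eqref{weak} for $f=\varphi$, so each $u_i$ minimizes the Rayleigh quotient of $g^*$. Hence $L_{g^*-a}u_i=0$ for all $i$, and freeness gives $g^*=a$.
\end{proof}

\begin{Definition}
A pair $(d\mu,h)$ is \emph{regular of dimension $N$} if there is a positive definite $a$ with $\lambda_1(a)=1$ whose first eigenspace is free and transversal and has a basis $\varphi\colon M\to\R^N$ which is an isometric embedding of $(M,h)$.
\end{Definition}

By Lemma \ref{criterion}, both problems are uniquely solvable for a regular pair, up to congruence and scaling respectively.

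\subsection{Rescaling of eigenfunctions}
Fix a background metric $h_0$ with volume element $d\mu_0$. For positive definite $A\in\mathcal S^*$ and $\rho\in C^\infty(M)$ set
$$
P_Au=-\dv_{h_0}(A\,du),\qquad H=P_A-\rho .
$$
We say that $H$ is \emph{of type $N$} if it has exactly one negative eigenvalue, counted with multiplicity, and $E=\ker H$ has dimension $N$. We call $E$ \emph{ample} if, for every $x$, each linear functional on $2$-jets at $x$ which vanishes on $E$ is a multiple of $u\mapsto Hu(x)$. We call $E$ \emph{separating} if, for a basis $\varphi$, the vectors $\varphi(x)$ and $\varphi(y)$ are linearly independent whenever $x\neq y$. If $E$ is ample, then $(\varphi,d\varphi)$ has rank $n+1$ everywhere.

\begin{Lemma}\label{rescaling}
Let $H$ be of type $N$, and let $\psi>0$ be smooth with $\rho':=-\psi H\psi>0$. Set $d\mu=\rho'\,d\mu_0$ and $a=\psi^2A/\rho'$. Then $\lambda_1(a)=1$, with eigenspace $E/\psi$. If $E$ is transversal, so is $E/\psi$. If $E$ is moreover ample and separating, then for any basis $\varphi$ of $E$ the pair $(d\mu,(\varphi/\psi)^*h_{\R^N})$ is regular of dimension $N$.
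\end{Lemma}

\begin{proof}
We have $\psi H(\psi u)=P_{\psi^2A}u-\rho'u=\rho'(L_a-1)u$. This operator is again of type $N$, which proves the first assertion.

Put $v_i=u_i/\psi$ and suppose $\sum Y_{ij}\,dv_i\otimes dv_j=0$. Differentiating and permuting indices, as in the formula for the Christoffel symbols, gives $\sum Y_{ij}\nabla^2v_i\otimes dv_j=0$. Hence $\sum Y_{ij}(L_av_i)\,dv_j=0$, that is, $\sum Y_{ij}v_i\,dv_j=0$. So $\sum Y_{ij}v_iv_j$ is constant. Its integral is $\int\sum Y_{ij}\,a(dv_i,dv_j)\,d\mu=0$, so it vanishes. By the Leibniz rule, $\sum Y_{ij}\,du_i\otimes du_j=0$, and thus $Y=0$.

Finally let $E$ be ample and separating. A functional on $2$-jets at $x$ which annihilates $E/\psi$ is a multiple of $u\mapsto(L_a-1)u(x)$. If it also annihilates constants, it is zero. Thus $E/\psi$ is free. The immersion $\varphi/\psi$ is injective because $E$ is separating.
\end{proof}

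The hypothesis of the lemma is always satisfied by the positive ground state $\psi$ of $H$.

\section{Stability theorem}

\begin{Theorem}\label{stability}
The regular pairs of dimension $N$ form an open set in the $C^\infty$-topology.
\end{Theorem}

Fix a regular pair $(d\mu,h)$, with $a$, $E$ and $\varphi=(u_1,\dots,u_N)$ as in the definition. Let $\nabla$ be the Levi-Civita connection of the metric $g$ dual to $a$. Put $D=1+\nabla^*\nabla$ on tensors, and write $d\mu=e^fd\mu_g$. Then
\begin{equation}\label{Lb}
L_bu=-(b,\nabla^2u)-(\dv b+b(df),du).
\end{equation}
For $b\in\mathcal S^*$ and $s\in\Z$ set
$$
B(b)=(b,\dv b),\qquad \|b\|_{(s)}=\|B(b)\|_{H^s},
$$
and let $\mathcal A^s$ be the completion of $\mathcal S^*$ in this norm. Let $\mathcal B^s$ be the Banach space of tensors $k=k_0+\nabla^{\rm sym}\xi$, where the symmetric tensor $k_0$ and the one-form $\xi$ are of class $H^{s+2}$, with the quotient norm. Integration by parts gives
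\begin{equation}\label{pairing}
\Bigl|\int_M(b,k)\,d\mu\Bigr|\leq C\|b\|_{(-s-2)}\|k\|_{\mathcal B^s}.
\end{equation}
From now on $s>n/2+1$ is fixed. The first lemma is G\"unther's device.

\begin{Lemma}\label{gunther}
The map $(u,v)\mapsto du\odot dv$ is bounded from $H^{s+2}\times H^{s+2}$ to $\mathcal B^s$.
\end{Lemma}

\begin{proof}
By polarization we may take $v=u$. Commuting derivatives, we find
$$
D(du\otimes du)=\nabla^{\rm sym}\eta+k,\qquad\eta=-2(\Delta_gu)\,du,
$$
where $k$ is quadratic in $(du,\nabla^2u)$. Thus $\eta,k\in H^s$. With $\xi=D^{-1}\eta\in H^{s+2}$ we get
$$
du\otimes du-\nabla^{\rm sym}\xi=D^{-1}\bigl(k-[D,\nabla^{\rm sym}]\xi\bigr)\in H^{s+2}.
$$
The norms of both pieces are at most $C\|u\|_{H^{s+2}}^2$.
\end{proof}

Let $G$ be the inverse of $L_a-1$ on $(E\oplus\R)^\perp$, extended by the identity on $E\oplus\R$. It is comparable to $(1+L_a)^{-1}$ and commutes with it. Define
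$$
\mathcal Qb=2\sum_i du_i\odot d(GL_bu_i).
$$
The associated bilinear form is
$$
Q(b,b')=\int_M(b',\mathcal Qb)\,d\mu=2\sum_i\langle GL_bu_i,L_{b'}u_i\rangle_{L^2(d\mu)} .
$$

\begin{Lemma}\label{linear}
The form $Q$ is positive definite, and $\mathcal Q\colon\mathcal A^s\to\mathcal B^s$ is an isomorphism.
\end{Lemma}

\begin{proof}
Boundedness follows from \eqref{Lb} and Lemma \ref{gunther}. By \eqref{Lb} and freeness, $(L_bu_i)_i$ is the image of $B(b)$ under an injective bundle map. Hence $\|b\|_{(r)}$ is comparable to $\sum_i\|L_bu_i\|_{H^r}$ for every integer $r$. In particular
\begin{equation}\label{coercive}
Q(b,b)\geq c\|b\|_{(-1)}^2 .
\end{equation}

The commutator $[\dv,D]$ has order one, so $B(Db)-DB(b)$ is a first-order operator applied to $B(b)$. Also $D$ and $1+L_a$ have the same scalar principal symbol. By induction on $m\geq1$,
$$
L_{D^mb}u_i=(1+L_a)^mL_bu_i+\mathcal E_{i,m}B(b),
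$$
where $\mathcal E_{i,m}$ is a differential operator of order $2m-1$. Since $G(1+L_a)^m\geq c(1+L_a)^{m-1}$, we obtain
\begin{equation}\label{garding}
Q(b,D^mb)\geq c_m\|b\|_{(m-1)}^2-C_m\|b\|_{(m-1)}\|b\|_{(m-2)} .
\end{equation}

Let $k\in\mathcal S$, and let $V_l\subset\mathcal S^*$ be spanned by the first $l$ eigensections of $D$. By \eqref{coercive} there is $b_l\in V_l$ with $Q(b_l,b')=\int(b',k)\,d\mu$ for all $b'\in V_l$. Take $b'=D^mb_l$ and note that $\|D^mb\|_{(-m-1)}\leq C\|b\|_{(m-1)}$. Then \eqref{pairing}, \eqref{coercive} and \eqref{garding} give, by induction on $m\geq0$,
$$
\|b_l\|_{(m-1)}\leq C_m\|k\|_{\mathcal B^{m-1}} .
$$
A subsequence therefore converges to a smooth solution of $\mathcal Qb=k$. The same computation shows that $\|b\|_{(s)}\leq C\|\mathcal Qb\|_{\mathcal B^s}$ for all smooth $b$. Smooth tensors are dense in both spaces, and the lemma follows.
\end{proof}

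\begin{proof}[Proof of Theorem \ref{stability}]
By Moser's theorem \cite{Moser}, a volume element of mass one close to $d\mu$ is carried to $d\mu$ by a diffeomorphism close to the identity. So it suffices to vary $h$.

For small $b\in\mathcal A^s$, let $\Pi_b$ be the spectral projection of $L_{a+b}$ for its $N$ eigenvalues near $1$. The operator $L_b\colon H^{r+2}\to H^r$ has norm $O(\|b\|_{(s)})$ for $0\leq r\leq s$. The Riesz integral therefore shows that $\Pi_bu_i\in H^{s+2}$ depends smoothly on $b$. By Lemma \ref{gunther},
$$
\mathcal F(b,Y)=\Bigl(\sum_{i,j}Y_{ij}\,d\Pi_bu_i\odot d\Pi_bu_j,\ \bigl(\langle(L_{a+b}-1)\Pi_bu_i,u_j\rangle\bigr)_{ij}\Bigr)
$$
is a smooth map from a neighborhood of $(0,I)$ in $\mathcal A^s\times\mathrm{Sym}_N$ to $\mathcal B^s\times\mathrm{Sym}_N$. It satisfies $\mathcal F(0,I)=(h,0)$.

The derivative of $\Pi_bu_i$ at $b=0$ is $-GL_bu_i$ modulo $E$. After adding to $\dot Y$ a suitable linear function of $b$, the derivative of $\mathcal F$ thus becomes
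$$
(b,\dot Y)\mapsto(\Gamma(\dot Y)-\mathcal Qb,\ \Gamma^*b),\qquad \Gamma^*b=(\langle L_bu_i,u_j\rangle)_{ij}.
$$
Here $\Gamma^*$ is the adjoint of $\Gamma$. By Lemma \ref{linear} and transversality, $\Gamma^*\mathcal Q^{-1}\Gamma$ is positive definite. Hence the derivative is invertible, and $\mathcal F$ is a local diffeomorphism.

For smooth $h'$ near $h$, let $(b,Y)=\mathcal F^{-1}(h',0)$ and $a'=a+b$. Then $\lambda_1(a')=1$ with multiplicity $N$, and the basis $\varphi'=Y^{1/2}(\Pi_bu_i)_i$ induces $h'$. It is $C^2$-close to $\varphi$, so it is an embedding and spans a free and transversal space.

It remains to show that $a'$ is smooth. We use the parameter trick of Angenent \cite{Angenent}. Let $\theta_t$ be the flow of a smooth vector field $X$ preserving $d\mu$. The map $\varphi'\circ\theta_t$ consists of first eigenfunctions of $\theta_t^*a'$ and induces $\theta_t^*h'$. Therefore $\mathcal F(\theta_t^*a'-a,Y_t)=(\theta_t^*h',0)$ for a continuous path $Y_t$ starting at $Y$. The path $\theta_t^*a'$ is continuous in $\mathcal A^s$. By local uniqueness it is the first component of $(a,0)+\mathcal F^{-1}(\theta_t^*h',0)$, and so it is smooth in $t$. Hence all iterated Lie derivatives $\mathcal L_X^ja'$ lie in $H^s$.

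In coordinates in which $d\mu$ is the Lebesgue measure, each coordinate field agrees near a given point with such an $X$. Thus $a'$ is smooth, and so is $\varphi'$.
\end{proof}

\begin{Example}\label{tori}
By \cite[Section 3.1]{Nayatani}, every non-rectangular flat two-dimensional torus is embedded isometrically in $\R^6$ by a basis of the first eigenspace of the equilateral torus. The frequencies $\pm\xi_1,\pm\xi_2,\pm\xi_3$ of this space form a regular hexagon. The three tensors $\xi_i\otimes\xi_i$ are linearly independent, and each nonzero sum of two frequencies determines its summands. Hence the space is free and transversal. By Theorem \ref{stability}, the pair $(d\mu_h,h)$ is regular of dimension $6$ for every metric $h$ close to a non-rectangular flat metric.
\end{Example}

\section{Generic first eigenspaces}

The bound on $N$ in the next statement is the one under which a generic map $M\to\R^N$ is free \cite{GromovRokhlin}.

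\begin{Proposition}\label{generic}
Let $H$ be of type $N\geq n(n+5)/2$ with transversal kernel. Then $H$ is a $C^\infty$-limit of operators of type $N$ whose kernels are transversal, ample and separating.
\end{Proposition}

\begin{proof}
Let $u_1,\dots,u_N$ be a basis of $E=\ker H$. Let $G$ now denote the inverse of $H$ on $E^\perp$, extended by zero. For a small variation $v=(b,r)\in\mathcal S^*\times C^\infty(M)$ put $\dot H=P_b+r$, with $P_b$ defined by the same formula as $P_A$. Let $\Pi_v$ be the spectral projection of $H+\dot H$ for its $N$ eigenvalues near $0$, and set
$$
\mathbf M(v)=\bigl(\langle(H+\dot H)\Pi_vu_i,u_j\rangle\bigr)_{ij}\in\mathrm{Sym}_N .
$$
Then $H+\dot H$ is of type $N$ if and only if $\mathbf M(v)=0$. At $v=0$, the derivatives of $\mathbf M$ and $\Pi_vu_i$ are $\langle\dot Hu_i,u_j\rangle$ and $-G\dot Hu_i$.

We consider two kinds of nonzero distributions $\beta$. The first kind consists of functionals on $2$-jets at a point $x$ whose second-order part is trace-free with respect to $A(x)$. The second kind consists of combinations of $\delta_x$ and $\delta_y$ with $x\neq y$.

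\smallskip\noindent
{\em Claim.}\quad For each such $\beta$, the map $v\mapsto\bigl(\mathbf M(v),(\beta(\Pi_vu_i))_i\bigr)\in\mathrm{Sym}_N\times\R^N$ has surjective derivative at $0$.

\smallskip
Suppose that for some $u\in E$ and $Y\in\mathrm{Sym}_N$ we have
$$
\beta(G\dot Hu)=\sum Y_{ij}\langle\dot Hu_i,u_j\rangle\quad\text{for all }v.
$$
If $u=0$, then $Y=0$ by transversality. So assume $u\neq0$. The distribution $w=\beta\circ G$ is smooth off the support of $\beta$. Taking $b=0$, we find $wu=\sum Y_{ij}u_iu_j$ there. Thus $wu$ extends smoothly to $M$.

Take coordinates $y$ centered at a point of the support of $\beta$, with $A(0)$ the identity. The principal part of $\beta$ at this point is given by a nonzero harmonic homogeneous polynomial $p_1$ of degree $d\leq2$. Since $Hw-\beta$ is smooth, the expansion of the fundamental solution gives
$$
w=c\,p_1(y)|y|^{2-n-2d}+o(|y|^{2-n-d}),\qquad c\neq0 .
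$$
The only exception is $n=2$, $d=0$, where $w=c\log|y|+O(1)$.

By unique continuation \cite{Aronszajn}, $u$ has a nonzero leading Taylor term $p_2$, which is harmonic. In the logarithmic case $wu$ is then not smooth. In the other cases, smoothness forces $p_1p_2|y|^{2-n-2d}$ to be a polynomial. Squaring, we see that the irreducible polynomial $|y|^2$ divides $p_1$ or $p_2$. No nonzero harmonic polynomial is divisible by $|y|^2$. This contradiction proves the claim.

The unit distributions of the first kind form a compact manifold $Z$ of dimension $n(n+5)/2-1<N$. By compactness there is a finite-dimensional space $V$ of variations on which the derivative in the claim is surjective for all $\beta\in Z$. Near $0$, the set $V_0=\{v\in V\mid\mathbf M(v)=0\}$ is then a manifold, and
$$
\{(v,\beta)\in V_0\times Z\mid\beta(\Pi_vu_i)=0\text{ for all }i\}
$$
is a manifold of dimension $\dim V_0+\dim Z-N<\dim V_0$. Its projection to $V_0$ has measure zero. For small $v$, the distributions of the first kind at $x$ span a complement of the line generated by $u\mapsto(H+\dot H)u(x)$. Hence the kernel is ample for almost every small $v\in V_0$.

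Ampleness and transversality are open conditions, so we may now assume that $H$ has both. The map $x\mapsto[\varphi(x)]\in\R P^{N-1}$ is then an immersion. For some $\eta>0$ it separates points at distance less than $\eta$, and so do all nearby maps. We repeat the argument with the unit distributions of the second kind for which $d(x,y)\geq\eta$. They form a compact subset of a manifold of dimension $2n+1<N$, and we obtain a separating kernel.
\end{proof}

\section{Complete graphs}\label{graphs}

Suppose that the complete graph $K_{N+1}$ embeds in $M$, which is always true for $n\geq3$. Thickening the embedding, we choose the following data.

For the vertices $0\leq i\leq N$, take coordinate balls $W_i=\{|x|<1\}$ with disjoint closures, on which $h_0$ is Euclidean. Write $W=\bigcup W_i$ and $B_i(r)=\{|x|<r\}\subset W_i$. Take smooth $\rho_i\geq0$ of integral one supported in $B_i(1/4)$, and put $\rho=\sum\rho_i$.

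For the edges $e=\{i,j\}$, take disjoint coordinate cylinders $T_e=\{-1<s<2,\ |z|<1\}$ such that
$$
T_e\cap\overline W_i=\{s\leq0\},\qquad T_e\cap\overline W_j=\{s\geq1\}.
$$
We require that $T_e$ meets no other $\overline W_l$ and no $B_l(1/2)$. Let $\eta(z)\geq0$ and $\vartheta(s)\geq0$ be smooth and compactly supported, with $\int\eta\,dz=1$ and $\vartheta=1$ on $[0,1]$. Define $A_e\in\mathcal M^*$ by
$$
\int_MA_e(du,du)\,d\mu_0=\int_{T_e}\vartheta\eta\,(\partial_su)^2\,ds\,dz .
$$
Let $\omega_{ij}$ be the probability measure $\eta\,dz$ on $T_e\cap\partial W_i$.

Let $0\leq\alpha_\e\leq1$ be smooth, equal to $1$ on $W$ and supported within distance $\e^2$ of $W$. Let $\mathcal W$ be a small closed ball of positive weights $w=(w_e)$, centered at $w_e=1/(N+1)$. Set
$$
A=A(\e,w)=\bigl(\e(1-\alpha_\e)+\e^{-1}\alpha_\e\bigr)h_0^*+\sum_ew_eA_e
$$
and
$$
q(u,v)=\int_MA(du,dv)\,d\mu_0,\qquad q(u)=q(u,u).
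$$
The tensor $R=A-\e^{-1}\mathbf 1_Wh_0^*$ is nonnegative and vanishes on the balls $B_i(1/2)$. Moreover $R-\sum w_eA_e$ is nonnegative with $L^1$-norm $O(\e)$. The constants below do not depend on $\e$ or $w\in\mathcal W$.

Put $\pi_iv=\int\rho_iv\,d\mu_0$ and $\pi=(\pi_0,\dots,\pi_N)$. By the Poincar\'e inequality,
\begin{equation}\label{poincare}
\|v-\pi_iv\|_{H^1(W_i)}\leq C\e^{1/2}q(v)^{1/2}.
\end{equation}
For $c\in\R^{N+1}$ fix a Lipschitz function $\hat c$, linear in $c$, which equals $c_i$ on $W_i$ and $c_i+(c_j-c_i)s$ on $[0,1]\times\operatorname{supp}\eta\subset T_e$. Then $q(\hat c)\leq C|c|^2$. Integrating along the cylinders and using \eqref{poincare} and the trace inequality, we get
\begin{equation}\label{flux}
q(\hat c,v)=\sum_{e=\{i,j\}}w_e(c_i-c_j)(\pi_iv-\pi_jv)+O\bigl(\e^{1/2}|c|\,q(v)^{1/2}\bigr).
\end{equation}

Let $0=\lambda_0<\lambda_1\leq\cdots$ be the eigenvalues of $P_Au=\lambda\rho u$. The test functions $\hat c$ give $\lambda_N\leq C$, and \eqref{poincare} gives $\lambda_{N+1}\geq1/(C\e)$. For small $\e$, let $F$ be the span of the eigenfunctions for $\lambda_1,\dots,\lambda_N$. By \eqref{poincare}, $\pi$ maps $F$ isomorphically onto $\R^{N+1}_0=\{c\mid\sum c_i=0\}$, with uniformly bounded inverse $c\mapsto u_c$.

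The function $v=u_c-\hat c$ satisfies $\pi v=0$. Hence both $q(\hat c,v)$ and $q(u_c,v)$ are $O(\e^{1/2}|c|\,q(v)^{1/2})$, the first by \eqref{flux} and the second by the eigenvalue equation and \eqref{poincare}. Therefore
\begin{equation}\label{strong}
q(u_c-\hat c)\leq C\e|c|^2 .
\end{equation}
Consider the quadratic form $\mathbf M_\e(w)\colon c\mapsto q(u_c)-\int\rho u_c^2\,d\mu_0$ on $\R^{N+1}_0$. It is continuous in $w$. By \eqref{strong},
\begin{align}
\mathbf M_\e(w)(c)&=\sum_ew_e(c_i-c_j)^2-|c|^2+O(\e^{1/2}|c|^2),\label{M}\\
\int_MA_e(du_c,du_c)\,d\mu_0&=(c_i-c_j)^2+O(\e^{1/2}|c|^2).\label{edge}
\end{align}

The forms $(c_i-c_j)^2$ are a basis of the quadratic forms on $\R_0^{N+1}$, and their sum is $(N+1)|c|^2$. So the main term in \eqref{M} is an affine isomorphism in $w$ which vanishes at the center of $\mathcal W$. By Brouwer's theorem, $\mathbf M_\e$ has a zero in $\mathcal W$ for small $\e$, and so does every continuous map sufficiently close to $\mathbf M_\e$. All zeros of $\mathbf M_\e$ tend to the center as $\e\to0$. At a zero we have $\lambda_1=\dots=\lambda_N=1$. By \eqref{edge}, the tensors $A_e$ induce a basis of the quadratic forms on $F$, so $F$ is transversal. This proves the following statement.

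\begin{Proposition}\label{model}
Suppose that $K_{N+1}$ embeds in $M$. For small $\e$ there is $w\in\mathcal W$ with $\mathbf M_\e(w)=0$. For every such $w$, the operator $P_{A(\e,w)}-\rho$ is of type $N$ and has transversal kernel.
\end{Proposition}

Combining this with Proposition \ref{generic}, Lemma \ref{rescaling} and Theorem \ref{stability}, we obtain a first existence result.

\begin{Corollary}\label{pairs}
If $K_{N+1}$ embeds in $M$ and $N\geq n(n+5)/2$, then the regular pairs of dimension $N$ form a nonempty open set. This applies with $N=7$ to every surface of Euler characteristic at most $-2$.
\end{Corollary}

\section{Riemannian volume element}

\begin{Theorem}\label{main}
Let $M$ have dimension $n\geq3$, and let $N\geq n(n+5)/2$. There is a nonempty $C^\infty$-open set of Riemannian metrics $h$ on $M$ for which $(d\mu_h,h)$ is regular of dimension $N$. For each of them the following holds.
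\begin{enumerate}
\item[(i)] An inflated map exists. It is a smooth isometric embedding whose image spans an $N$-dimensional subspace. Every Lipschitz inflated map is congruent to it.
\item[(ii)] Problem \ref{dual} has a unique solution up to scaling. It is a Riemannian metric, and its first eigenvalue has multiplicity $N$.
\end{enumerate}
\end{Theorem}

By Theorem \ref{stability} and Lemma \ref{criterion}, it suffices to find one such metric. For a map $f\colon M\to\R^N$ let $J(f)=|\bigwedge^ndf|$, so that $J(f)\,d\mu_0$ is the induced volume element. Set
$$
\mathcal J(\varphi,\psi)=\psi^{-1}J(\varphi/\psi)=\psi^{-n-1}\Bigl|\textstyle\bigwedge^n\bigl(d\varphi-\psi^{-1}\varphi\otimes d\psi\bigr)\Bigr| .
$$
In view of Lemma \ref{rescaling}, we want to solve $-H\psi=\kappa\,\mathcal J(\varphi,\psi)$ with $\psi>0$ and a constant $\kappa>0$. Since $\varphi\otimes d\psi$ has rank one,
\begin{equation}\label{Jbounds}
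\bigl|\textstyle\bigwedge^n(\mathrm{pr}\circ d\varphi)\bigr|\leq\psi^{n+1}\mathcal J(\varphi,\psi)\leq C|d\varphi|^{n-1}\bigl(|d\varphi|+|\varphi|\,|d\psi|/\psi\bigr),
\end{equation}
where $\mathrm{pr}$ is the orthogonal projection onto $\varphi(x)^\perp$.

We first obtain a priori bounds for a weighted version of the equation, in which the volume is counted mainly in the balls $W_i$. We then produce this weight by a microstructure.

\subsection{A priori bounds}
We use the construction of Section \ref{graphs}. Since $n\geq3$, we may attach the cylinders so that, for each $i$, the barycenters $z_{ij}\in\R^n$ of the measures $\omega_{ij}$, $j\neq i$, affinely span $\R^n$. Fix an orthonormal basis $c^1,\dots,c^N$ of $\R_0^{N+1}$ and put $\varphi=(u_{c^1},\dots,u_{c^N})$. The vectors $\mathbf v_i=(c_i^1,\dots,c_i^N)$ are the vertices of a regular simplex centered at $0$.

\begin{Lemma}\label{apriori}
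There is $\delta\in(0,1)$ such that for every sufficiently small $\e$ there is $\Lambda>1$ with the following property. Let $\mathbf M_\e(w)=0$ and $t\in[0,1]$. Let $\beta\colon M\to[0,1]$ be measurable, equal to $1$ on $\bigcup B_i(1/8)$ and to $1/\Lambda$ outside $\bigcup B_i(1/4)$. If $\psi\in C^1(M)$ satisfies $\delta\leq\psi\leq\delta^{-1}$ and
\begin{equation}\label{macro}
P_A\psi=\rho\psi-\nu,\qquad\nu=t\rho\,\psi^{-n-1}+(1-t)\e^{-n}\beta\,\mathcal J(\varphi,\psi),
\end{equation}
then $\delta<\psi<\delta^{-1}$.
\end{Lemma}

\begin{proof}
For fixed $\e$ and $\delta$ we have $\nu\leq C(1+|d\psi|)$, uniformly in $\Lambda$. So the solutions are bounded in $W^{2,p}$ for all $p<\infty$. Passing to the limit $\Lambda\to\infty$ in a sequence of counterexamples, we see that it suffices to treat the case where $\beta=0$ outside $\bigcup B_i(1/4)$. We do so as $\e\to0$. The constants $c$ and $C$ below do not depend on $\delta$ or $\e$.

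Let $\mathcal N(x,y)$ be the Neumann function of the ball $W_i$. For $x\in B_i(1/3)$, extend $\mathcal N(x,\cdot)$ smoothly to $M\setminus W_i$, smoothly in $x$ and so that it vanishes on the other $\overline W_l$. If $P_Au=f$, with $f$ bounded and supported in $W$, then testing with $\mathcal N(x,\cdot)$ gives
\begin{equation}\label{green}
\e^{-1}u(x)=\mathrm{const}+\int_{W_i}\mathcal N(x,y)f(y)\,dy-\int_MR\bigl(du,d\mathcal N(x,\cdot)\bigr)\,d\mu_0 .
\end{equation}
The $x$-derivatives of the last term are $O(q(u)^{1/2})$, because $0\leq R\leq A$, the tensor $R$ is bounded in $L^1$, and it vanishes on $B_i(1/2)$.

\smallskip\noindent
{\em Claim.}\quad On $B_i(1/4)$ we have $|\varphi|\leq C$ and $|d\varphi|\leq C\e$. On a smaller ball $B_i(r)$, with $r\leq1/8$ fixed, we have $|\bigwedge^n(\mathrm{pr}\circ d\varphi)|\geq c\,\e^n$.

\smallskip
By \eqref{poincare} and interior regularity, $\varphi\to\mathbf v_i$ uniformly on $B_i(1/4)$. By \eqref{green} and \eqref{strong}, $\e^{-1}d\varphi$ converges uniformly there to the differential of
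$$
\Psi(x)=\mathbf v_i\int\mathcal N(x,y)\rho_i(y)\,dy+\frac1{N+1}\sum_{j\neq i}(\mathbf v_j-\mathbf v_i)\int\mathcal N(x,\cdot)\,d\omega_{ij}.
$$
By rotational symmetry, $\nabla_x\mathcal N(0,y)=\gamma y$ for $|y|=1$. Here $\gamma\neq0$, as one sees by representing linear functions. Thus, modulo $\mathbf v_i$, the differential $d\Psi(0)$ is a nonzero multiple of $\sum_{j\neq i}\mathbf v_j\otimes z_{ij}$. Modulo $\mathbf v_i$, the only relation among the $\mathbf v_j$, $j\neq i$, is that their sum vanishes. Since the $z_{ij}$ affinely span $\R^n$, this linear map is injective. The claim follows.

Put $S=\max\psi$ and $\psi_i=\pi_i\psi$. By the maximum principle, the extreme values of $\psi$ are attained in the closed balls $\overline{B_i(1/4)}$. Testing \eqref{macro} with $1$ and with $\psi$ gives $\int\nu\,d\mu_0\leq CS$ and $q(\psi)\leq CS^2$. By \eqref{green},
\begin{equation}\label{gradient}
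\e^{-1}|d\psi(x)|\leq CS+C\int_{W_i}|x-y|^{1-n}\nu(y)\,dy\qquad(x\in B_i(1/4)).
\end{equation}

Let $g$ be the supremum of the left-hand side over $B_i(1/4)$. By \eqref{Jbounds} and the claim, $\nu\leq C_\delta(1+g)$ on $W_i$. The integral in \eqref{gradient} is at most $C\|\nu\|_{L^1(W_i)}^{1/n}\|\nu\|_{L^\infty(W_i)}^{1-1/n}$, so $g\leq C_\delta$. Consequently $\psi=\psi_i+O_\delta(\e)$ on $B_i(1/4)$. Integrating \eqref{gradient}, we also get $\e^{-1}\int_{B_i(1/4)}|d\psi|\leq CS$. Hence \eqref{Jbounds} and the claim give
$$
c\,\psi_i^{-n-1}-o(1)\leq\int_{W_i}\nu\,d\mu_0\leq C\psi_i^{-n-1}(1+S/\psi_i)+o(1).
$$

Now test \eqref{macro} with $\hat c$, where $c$ is the $i$-th unit vector, and use \eqref{flux}. Since $w_e\to1/(N+1)$, we find
$$
\int_{W_i}\nu\,d\mu_0=\bar\psi+o(1),\qquad\bar\psi=\frac1{N+1}\sum_j\psi_j .
$$
Thus any limit of the numbers $\psi_i$ as $\e\to0$ satisfies
$$
c\,\psi_i^{-n-1}\leq\bar\psi\leq C\psi_i^{-n-1}\Bigl(1+\frac{\max_j\psi_j}{\psi_i}\Bigr).
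$$
The second inequality, applied to the largest $\psi_i$, gives $\max_j\psi_j\leq C_1$. The first then gives $\min_j\psi_j\geq c_1>0$. Neither $c_1$ nor $C_1$ depends on $\delta$, so any $\delta<\min(1,c_1,1/C_1)$ has the required property.
\end{proof}

\subsection{A microstructure of large volume}
Let $\mathcal G$ be the group of isometries of $\R^n$ generated by $\Z^n$ and the signed permutations of coordinates. Let $\sigma$ be a $\mathcal G$-invariant function bounded between positive constants. Let $\Phi_\sigma\colon\R^n\to\R^n$ be the solution of $\dv(\sigma D\Phi)=0$ for which $\Phi(y)-y$ is periodic of mean zero. By uniqueness, $\Phi_\sigma$ commutes with $\mathcal G$. Hence the homogenized tensor $\int_{[0,1]^n}\sigma D\Phi_\sigma$ is a positive scalar $\gamma(\sigma)$. Set
$$
m(\sigma)=\int_{[0,1]^n}|\det D\Phi_\sigma|\,dy .
$$

\begin{Lemma}\label{cell}
If $n\geq3$, then $m(\sigma)$ is unbounded on the set of smooth $\sigma$.
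\end{Lemma}

\begin{proof}
By symmetry, the $l$-th component of $\Phi_\sigma$ equals $0$ on $\{y^l=0\}$ and $1/2$ on $\{y^l=1/2\}$. By the maximum principle, $\Phi_\sigma$ maps $[0,1/2]^n$ into itself. The group $\mathcal G$ is generated by the reflections in the faces of the simplex
$$
\Delta=\{1/2\geq y^1\geq\dots\geq y^n\geq0\},
$$
which is a fundamental domain. Let $p_0,\dots,p_n$ be its vertices.

Divide the unit sphere into the central projections $F_0,\dots,F_n$ of the faces of a regular simplex centered at $0$. Choose a closed disc $F_l'$ in the interior of each $F_l$ which fills all but a small part of its measure. Take $\ell$ disjoint closed balls in the interior of $\Delta$, and transfer the discs $F_l'$ to their boundaries.

Since $n\geq3$, there are connected, relatively open sets $U_0,\dots,U_n\subset\Delta$ with disjoint closures and the following properties. The set $U_l$ contains $p_l$, and its closure misses the opposite face. It is disjoint from the $\ell$ balls, and it contains a thin outer collar over each copy of $F_l'$. Indeed, one joins the collars to the vertices by thin tubes in general position.

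Let $U$ be the $\mathcal G$-orbit of $\bigcup U_l$. Its components are bounded and have disjoint closures, and the component of $p_l$ is symmetric about $p_l$. Put $\sigma=1+\kappa\mathbf 1_U$. Comparison with a map which is locally constant on $U$ shows that the energy of $\Phi_\sigma$ stays bounded as $\kappa\to\infty$. So $\Phi_\sigma$ tends to a constant on each component of $U$. By symmetry, the constant on $U_l$ is $p_l$. Therefore the trace of $\Phi_\sigma$ on each copy of $F_l'$ tends to $p_l$.

Rescale one of the balls to the unit ball. There $\Phi_\sigma$ is harmonic and bounded by $\sqrt n$. By the Poisson formula, its differential at the center is close to a fixed multiple of $\sum_lp_l\otimes\int_{F_l}y$. This matrix is invertible, because the $p_l$ are affinely independent and the vectors $\int_{F_l}y$ are the vertices of a regular simplex centered at $0$. By interior estimates, the integral of $|\det D\Phi_\sigma|$ over the ball is at least a constant $c(n)>0$. This integral is invariant under the rescaling, so $m(\sigma)\geq c(n)\ell$ for large $\kappa$.

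Finally, mollify $\sigma$ with a radial kernel. The corresponding maps converge to $\Phi_\sigma$ in $H^1_{\rm loc}$, and Fatou's lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\delta$, then $\e$, then $\Lambda$ as in Lemma \ref{apriori}. We take $\e$ so small that, for all $w\in\mathcal W$,
\begin{equation}\label{gap}
\lambda_{N+1}>2+(n+1)\delta^{-n-2}.
\end{equation}

Choose a smooth $\sigma$ with $m(\sigma)>\Lambda$ and put $\sigma_\tau=1-\tau+\tau\sigma$. Let $\tau_1$ be the least $\tau\in[0,1]$ with $m(\sigma_\tau)=\Lambda$. Let $\tau\colon M\to[0,\tau_1]$ be smooth, equal to $\tau_1$ on $\bigcup B_i(1/8)$ and supported in $\bigcup B_i(1/4)$. For $k\geq1$ define
$$
A_k(w)=\frac{\sigma_{\tau(x)}(kx)}{\gamma(\sigma_{\tau(x)})}\,A(\e,w)\quad\text{on }B_i(1/4),
$$
and $A_k(w)=A(\e,w)$ elsewhere. This tensor is smooth, and its homogenized limit is $A(\e,w)$. Let $\Xi_k(x)=(D\Phi_{\sigma_{\tau(x)}})(kx)$ on the balls $B_i(1/4)$, and let $\Xi_k$ be the identity elsewhere. We use two known results on smooth, locally periodic coefficients.

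\begin{enumerate}
\item[(H1)] For $p>n$ we have $\|du\|_{L^\infty}\leq C(\|u\|_{L^\infty}+\|P_{A_k(w)}u\|_{L^p})$, with $C$ independent of $k$ and $w$. This is the interior Lipschitz estimate of Avellaneda-Lin \cite{AvellanedaLin}, proved for locally periodic coefficients in \cite{NiuShenXu}.
\item[(H2)] Suppose that $w_k\to w$, that $u_k\to u$ weakly in $H^1$, and that $P_{A_k(w_k)}u_k\to f$ weakly in $L^2$. Then $P_{A(\e,w)}u=f$, and $du_k-du\circ\Xi_k\to0$ in $L^2$. This is the homogenization and corrector theorem \cite{MuratTartar,Allaire}.
\end{enumerate}

By (H2) and Rellich's theorem, the eigenvalues and spectral projections of $P_{A_k(w)}u=\lambda\rho u$ converge to those for $A(\e,w)$, uniformly in $w$. So the analogue of $\mathbf M_\e$ for $A_k$ converges uniformly to $\mathbf M_\e$, and it has a zero $w_k$ for large $k$. Passing to a subsequence, we have $w_k\to w$ with $\mathbf M_\e(w)=0$.

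Write $A_k=A_k(w_k)$. The operator $H_k=P_{A_k}-\rho$ is of type $N$ and satisfies \eqref{gap}. Its kernel has a basis $\varphi_k$ which converges uniformly to $\varphi$, and $d\varphi_k$ is bounded by (H1). The convergence is smooth on the supports of the tensors $A_e$, so the kernel is transversal by \eqref{edge}.

For $t\in[0,1]$ consider the equation
\begin{equation}\label{micro}
-H_k\psi=t\rho\,\psi^{-n-1}+(1-t)\Lambda^{-1}\e^{-n}\mathcal J(\varphi_k,\psi).
\end{equation}

\smallskip\noindent
{\em Claim 1.}\quad The $C^1$-solutions of \eqref{micro} with $\delta\leq\psi\leq\delta^{-1}$ are uniformly bounded in $C^1$. For large $k$ they satisfy $\delta<\psi<\delta^{-1}$.

\smallskip
The right-hand side is nonnegative, so testing with $\psi$ bounds $d\psi$ in $L^2$. By \eqref{Jbounds}, the right-hand side is at most $C(1+|d\psi|)$. Then (H1) and interpolation between $L^2$ and $L^\infty$ bound $d\psi$ in $L^\infty$.

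Suppose that, along a subsequence, there are solutions $\psi_k$ with parameters $t_k\to t$ which take the value $\delta$ or $\delta^{-1}$. We may assume that $\psi_k\to\psi$ uniformly and that the right-hand sides converge weakly. By (H2) and the gradient bounds,
$$
d(\varphi_k/\psi_k)-d(\varphi/\psi)\circ\Xi_k\to0\quad\text{in }L^p\text{ for all }p<\infty .
$$
Hence $\mathcal J(\varphi_k,\psi_k)-|\det\Xi_k|\,\mathcal J(\varphi,\psi)\to0$ in $L^2$. The functions $|\det\Xi_k|$ converge weakly to $m(\sigma_{\tau(x)})$. So $\psi$ solves \eqref{macro} with $\beta=m(\sigma_{\tau(x)})/\Lambda$, and it is $C^1$ by elliptic regularity. It takes the value $\delta$ or $\delta^{-1}$, contrary to Lemma \ref{apriori}.

\smallskip\noindent
{\em Claim 2.}\quad For $t=1$ the only such solution is $\psi=1$, and it is nondegenerate.

\smallskip
The function $v=\psi-1$ satisfies $P_{A_k}v=\theta\rho v$, where $\theta$ is continuous and
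$$
1<\theta\leq1+(n+1)\delta^{-n-2}.
$$
By the min-max principle and \eqref{gap}, the eigenvalues of $P_{A_k}$ for the weight $\theta\rho$ satisfy $\lambda_N<1<\lambda_{N+1}$. Hence $v=0$. The linearized equation at $\psi=1$ has the same form with $\theta=n+2$, so it has no nonzero solution either.

\smallskip
Fix a large $k$. Applying $(P_{A_k}+1)^{-1}$, we write \eqref{micro} as a fixed point equation for a compact map on the closure of
$$
\{\psi\in C^1(M)\mid\delta<\psi<\delta^{-1},\ \|\psi\|_{C^1}<C_0\},
$$
with $C_0$ large. By Claim 1, the Leray-Schauder degree does not depend on $t$. By Claim 2 it equals $\pm1$. The degree at $t=0$ is unchanged by small perturbations of $H_k$ and $\varphi_k$. Proposition \ref{generic} therefore provides an operator $H$ of type $N$ with transversal, ample and separating kernel, a basis $\tilde\varphi$ of that kernel, and a positive $C^1$-solution of
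$$
-H\psi=\Lambda^{-1}\e^{-n}\mathcal J(\tilde\varphi,\psi).
$$

By ampleness, $\tilde\varphi/\psi$ is an immersion. So the right-hand side is a positive smooth function of $(x,\psi,d\psi)$, and $\psi$ is smooth by elliptic regularity. Let $h=(\tilde\varphi/\psi)^*h_{\R^N}$. Then
$$
-\psi H\psi\,d\mu_0=\Lambda^{-1}\e^{-n}J(\tilde\varphi/\psi)\,d\mu_0=\Lambda^{-1}\e^{-n}d\mu_h .
$$
By Lemma \ref{rescaling}, the pair $(d\mu_h,h)$ is regular of dimension $N$. \qed

\section{Inflation dimension}

The \emph{dimension} of a map into $l^2$ is that of the closed affine span of its image. Following \cite{Nayatani}, let $\infldim(M)$ be the supremum over all pairs $(d\mu,h)$ of the least dimension of an inflated map. The least dimension is taken to be infinite if there is no such map. This convention lets a failure of smoothness hide the influence of the topology. We therefore also define $\infldim_{\Lip}(M)$, in the same way, using Lipschitz inflated maps.

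For a surface $M$, let $c(M)$ be the largest number of vertices of a complete graph embedded in $M$. By the map color theorem \cite{Ringel},
$$
c(M)=\Bigl\lfloor\frac{7+\sqrt{49-24\chi(M)}}2\Bigr\rfloor,
$$
except that $c(M)=6$ for the Klein bottle. Let $\bar m(M)$ be the largest multiplicity of the second eigenvalue of a Schr\"odinger operator on $M$. It is at most $3$ for the sphere \cite{Cheng}, $5$ for the projective plane and $6$ for the torus \cite{Besson}, and $5$ for the Klein bottle \cite{CdV2,Nadirashvili}. It is at most $5-\chi(M)$ if $\chi(M)<0$ \cite{Sevennec}. A Bakry-\'Emery Laplacian is conjugate to a Schr\"odinger operator, so these bounds apply to $\lambda_1(g^*)$ for positive definite $g^*$.

\begin{Theorem}\label{dimension}
{\rm(i)} If $n\geq3$, then $\infldim(M)=\infldim_{\Lip}(M)=\infty$. More precisely, each integer $N\geq n(n+5)/2$ is the dimension of the inflated map for an open set of metrics.

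{\rm(ii)} If $n=2$, then
$$
c(M)-1\leq\infldim_{\Lip}(M)\leq\bar m(M).
$$
In particular, $\infldim_{\Lip}(M)$ equals $3$, $5$, $6$ and $5$ for the sphere, the projective plane, the torus and the Klein bottle, respectively. It equals $5-\chi(M)$ if $-3\leq\chi(M)\leq-1$.
\end{Theorem}

\begin{proof}
Part (i) is contained in Theorem \ref{main}. In the listed cases of (ii) the two bounds agree, so it remains to prove the inequalities.

\smallskip\noindent
{\em Upper bound.}\quad Fix $(d\mu,h)$, and let $V$ be the supremum of the variance over $1$-Lipschitz maps of mean zero. Choose positive definite tensors $b_1,b_2,\dots$ with $\int(b_i,h)\,d\mu=1$ whose positive multiples are $C^0$-dense in $\mathcal M^*$. Let $a_k$ maximize $\lambda_1$ on the convex hull $\mathcal C_k$ of $b_1,\dots,b_k$. Put $\lambda=\lambda_1(a_k)$, and let $u_1,\dots,u_m$ be an orthonormal basis of the first eigenspace, so that $m\leq\bar m(M)$.

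For $b\in\mathcal C_k$, the one-sided derivative of $\lambda_1$ at $a_k$ in the direction $b-a_k$ is nonpositive. By first-order perturbation theory, this means that
$$
\min_Y\int_M(b,\Gamma(Y))\,d\mu\leq\lambda,
$$
where $Y$ ranges over the positive semidefinite matrices of trace one. By the minimax theorem, a single $Y$ works for all $b\in\mathcal C_k$. The map $\varphi_k=\lambda^{-1/2}Y^{1/2}(u_i)_i$, regarded as a map into $\R^{\bar m(M)}$, has mean zero and satisfies
$$
\var(\varphi_k)=\frac1\lambda\geq V,\qquad\int_M(b_i,\varphi_k^*h_{l^2})\,d\mu\leq1\quad(i\leq k).
$$
The inequality $1/\lambda\geq V$ is \eqref{weak}.

The case $i=1$ bounds $\varphi_k$ in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a map $\varphi\colon M\to\R^{\bar m(M)}$ with $\var(\varphi)\geq V$. By lower semicontinuity, $\int(b_i,h-\varphi^*h_{l^2})\,d\mu\geq0$ for all $i$. Hence $\varphi^*h_{l^2}\leq h$ almost everywhere, and $\varphi$ is a Lipschitz inflated map.

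\smallskip\noindent
{\em Lower bound.}\quad Let $N=c(M)-1$. By Proposition \ref{model} and Lemma \ref{rescaling}, there are $d\mu$ and a positive definite $a$ with $\lambda_1(a)=1$ whose first eigenspace is transversal of dimension $N$. Let $\varphi$ be a basis, and put $h_j=\varphi^*h_{\R^N}+j^{-1}h_0$.

Suppose that every pair $(d\mu,h_j)$ has a Lipschitz inflated map of dimension less than $N$. These maps have variance at least $\var(\varphi)$. After applying linear isometries, a subsequence converges uniformly to a map $f\colon M\to\R^{N-1}$ with $f^*h_{l^2}\leq\varphi^*h_{\R^N}$ and $\var(f)\geq\var(\varphi)$. By Lemma \ref{criterion}, $f$ is congruent to $\varphi$, which has dimension $N$. This is a contradiction.
\end{proof}

\end{document}
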